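\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{On the List Reconstruction Problem for\\ Deletion and Insertion Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the list version of Levenshtein's sequence reconstruction problem, a decoder sees several distinct outputs of a channel that makes exactly $t$ deletions, or exactly $t$ insertions, and returns every input consistent with all of them. The worst-case list size is the largest intersection of a given number of insertion balls, or of deletion balls. Levenshtein treated two balls. For binary sequences, Abu-Sini and Yaakobi took up the general problem and solved particular cases, and Zhu solved it for up to $n-t+1$ deletion balls with centers of length $n$.

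In this paper, we solve the binary problem for every length, every radius and every number of balls. Let $n=k+t$. We prove that the largest number of common supersequences of length $n$ of $M$ distinct binary sequences of length $k$ is
\[
\sum_{i=0}^{t+1}\binom ni-\sum_{T}\binom{n-\max T}{k-1},
\]
where $T$ runs over the first $M$ subsets of $\{1,\dots,k\}$ in the simplicial order. A single family, grown around the alternating sequence, is optimal for all $t$. Inverting the formula gives the largest intersection of any number of deletion balls, and we carry out the inversion in closed form for $n\ge 2t+1$.

Over a $q$-ary alphabet, we determine both maxima up to a factor depending only on $t$. We determine them exactly unless the number of balls lies in one of $t$ intervals whose endpoints have a ratio depending only on $t$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} sequence reconstruction problem goes back to two papers of Levenshtein from 2001~\cite{L1,L2}. A sequence is sent through several copies of a noisy channel, the copies return different outputs, and one asks how many outputs identify the input. The model describes devices that supply many noisy reads of the same data, such as DNA-based storage. If there are too few reads for unique decoding, the decoder can still list all consistent inputs. The question is then how long this list can be.

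Put $\Sigma_q=\{0,\dots,q-1\}$ and $n=k+t$. For $\x\in\Sigma_q^n$, the deletion ball $D_t(\x)$ consists of the subsequences of $\x$ of length $k$. For $\y\in\Sigma_q^k$, the insertion ball $I_t(\y)$ consists of the supersequences of $\y$ of length $n$. Define
\[
N_q^-(n,m,t)=\max_{\substack{\cX\subseteq\Sigma_q^n\\|\cX|=m}}\Bigl|\bigcap_{\x\in\cX}D_t(\x)\Bigr|,
\qquad
N_q^+(k,M,t)=\max_{\substack{\cY\subseteq\Sigma_q^k\\|\cY|=M}}\Bigl|\bigcap_{\y\in\cY}I_t(\y)\Bigr|.
\]
We omit the subscript when $q=2$. The worst-case list size is $N_q^+(k,M,t)$ after $M$ distinct reads of the $t$-deletion channel, and $N_q^-(n,m,t)$ after $m$ distinct reads of the $t$-insertion channel. Determining these numbers is the \emph{list reconstruction problem} for the two channels.

Levenshtein~\cite{L2} settled the case of two balls. Much of the later work keeps two centers and requires them to be far apart. Sala et al.~\cite{Sala} solved this variant for insertions. For deletions, Gabrys and Yaakobi~\cite{GY} solved the binary case of distance two, Pham, Goyal, and Kiah~\cite{PGK} and Sun and Ge~\cite{SG} obtained asymptotic results for all distances, and Wang, Li, and Fu~\cite{WLF} solved the $q$-ary case of distance two for large $n$.

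Less is known about many balls. The substitution channel was studied in~\cite{YB,JLL}. Abu-Sini and Yaakobi~\cite{AY1,AY2} initiated the study of $N^+$ and $N^-$ and found the list size for particular numbers of reads. Zhu~\cite{Zhu} then determined $N^-(n,m,t)$ for $t\ge1$ and $3\le m\le n-t+1$. This is the closest earlier result that we know of. It reaches lists of linear size, whereas a list can have order $n^t$ when $t$ is fixed and exponential size when $t$ is proportional to $n$.

In this paper, we remove all restrictions on the parameters in the binary case. Order the subsets of $\{1,\dots,k\}$ first by size and then lexicographically, let $\cL_k(M)$ be the first $M$ of them, and put $\max\emptyset=0$. Our main result, Theorem~\ref{thm:main}, states that
\[
N^+(k,M,t)=F(k,M,t),\qquad N^-(n,m,t)=\max\{M: F(k,M,t)\ge m\}
\]
for all $k\ge1$, $t\ge0$, $1\le M\le 2^k$ and $1\le m\le2^n$, where
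\begin{equation}\label{eq:F}
F(k,M,t)\triangleq\sum_{i=0}^{t+1}\binom ni-\sum_{T\in\cL_k(M)}\binom{n-\max T}{k-1}.
\end{equation}
For example, for two deletions and $n\ge5$, the worst-case list size after $M\ge2$ reads is
\[
N^+(n-2,M,2)=
\begin{cases}
2n,&M=2,\\
n+2,&M=3,\\
n+1,&4\le M\le n-1,\\
3,&M=n,\\
2,&n+1\le M\le 2n-4,\\
1,&2n-3\le M\le \binom{n-1}{2}+1.
\end{cases}
\]
Theorem~\ref{thm:cascade} gives closed forms for both functions when $n\ge2t+1$, and Theorem~\ref{thm:q} treats larger alphabets.

Our starting point is the method of Wang, Li, and Fu~\cite{WLF}. They split the intersection of two deletion balls by the first symbol, and deduce that making a common prefix of the centers periodic cannot decrease the intersection. We carry this idea over from a common prefix of two centers to an arbitrary family of centers. The whole family is replaced by equally many sequences that are as close to periodic as possible. The recursion on first symbols then becomes the recursion behind Harper's isoperimetric theorem~\cite{Harper}, apart from one term that we supply by a direct count. The simplicial order also occurs in the theorem of Danh and Daykin~\cite{DD}, which concerns a different problem, the smallest \emph{union} of single-deletion balls.

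Section~\ref{sec2} fixes notation and recalls the results we use. Section~\ref{sec3} collects the properties of ball intersections and of the cube that drive the induction. Section~\ref{sec4} constructs the extremal families, and Section~\ref{sec5} proves that they are optimal. Section~\ref{sec6} deals with larger alphabets, and Section~\ref{sec7} concludes.

\section{Definitions and Preliminaries}\label{sec2}

Throughout, $n=k+t$. We write $[i,j]=\{i,\dots,j\}$ and $[k]=[1,k]$. Empty sums are zero, $\max\emptyset=0$, and $\binom ab=0$ unless $0\le b\le a$. Put $B(c,r)=\sum_{i=0}^r\binom ci$. For $c\ge0$, Vandermonde's identity gives
\begin{equation}\label{eq:V}
\sum_s\binom ts\binom c{j-s}=\binom{c+t}{j},\qquad \sum_s\binom tsB(c,j-s)=B(c+t,j).
\end{equation}
For $r\ge1$, every integer $R\ge0$ has a unique \emph{$r$-cascade}
\[
R=\sum_{j=j_0}^r\binom{c_j}{j},\qquad c_r>c_{r-1}>\dots>c_{j_0}\ge j_0\ge1,
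\]
which is the empty sum when $R=0$. If $R>0$, then $\binom{c_r}{r}\le R<\binom{c_r+1}{r}$; see~\cite{Bol}. We also allow the empty $0$-cascade of $0$.

Sequences are written in bold. The symbol $\circ$ denotes concatenation, $a^e$ is a run of $e$ copies of $a$, and $\x_{[i,j]}=(x_i,\dots,x_j)$. For a bit $a$, put $\bar a=1-a$. If $\y$ is a subsequence of $\x$, we write $\y\preceq\x$ and say that $\x$ \emph{contains} $\y$. Otherwise $\x$ \emph{misses} $\y$.

For $1\le m\le q^n$ and $1\le M\le q^k$,
\begin{equation}\label{eq:dual}
N_q^-(n,m,t)\ge M\iff N_q^+(k,M,t)\ge m.
\end{equation}
Indeed, both sides say that there are $m$ sequences of length $n$ that all contain the same $M$ sequences of length $k$.

The sizes of single balls are classical.

\begin{theorem}[see \cite{L2,HR}]\label{thm:balls}
Every $\y\in\Sigma_q^k$ satisfies $|I_t(\y)|=I_q(k,t)\triangleq\sum_{i=0}^t\binom{n}{i}(q-1)^i$. The maximum $D_q(n,t)$ of $|D_t(\x)|$ over $\x\in\Sigma_q^n$ is attained by the periodic sequence $(0,1,\dots,q-1,0,1,\dots)$. For fixed $q\ge2$ and $t$, it equals $n^t/t!+O(n^{t-1})$. Moreover, $D_2(n,t)=B(k,t)$.
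\end{theorem}

In the \emph{simplicial order} on the subsets of $[k]$, a set $S$ precedes a different set $T$ if $|S|<|T|$, or if $|S|=|T|$ and $\min(S\triangle T)\in S$. Let $\cL_k(M)$ be the initial segment of size $M$, for $0\le M\le2^k$. For a family $\cA$ of subsets of $[k]$, put
\[
\Gamma(\cA)=\{S\subseteq[k]: |S\triangle T|\le1\text{ for some }T\in\cA\},\qquad \nu_k(M)=|\Gamma(\cL_k(M))|.
\]
The function $\nu_k$ is nondecreasing, and $\nu_k(0)=0$. We write $\Gamma^j$ and $\nu_k^j$ for the $j$-fold iterates, the zeroth iterate being the identity.

\begin{theorem}[Harper \cite{Harper}; see also \cite{Bol}]\label{thm:harper}
Every family $\cA$ of subsets of $[k]$ satisfies $|\Gamma(\cA)|\ge\nu_k(|\cA|)$.
\end{theorem}

\section{Properties of Ball Intersections}\label{sec3}

In Sections~\ref{sec3}--\ref{sec5} the alphabet is binary. It is convenient to count the complement of an intersection. For a set $\cY$ of sequences, let
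\[
E_\ell(\cY)=\{\x\in\Sigma_2^\ell:\x\text{ misses at least one member of }\cY\}.
\]
For $\cY\subseteq\Sigma_2^k$, we then have $|\bigcap_{\y\in\cY}I_t(\y)|=2^n-|E_n(\cY)|$.

\subsection{Decomposition by the first symbol}

In this subsection $k\ge1$ and $t\ge0$. For $\cY\subseteq\Sigma_2^k$ and $a\in\Sigma_2$, put $\cY_a=\{\w\in\Sigma_2^{k-1}:a\circ\w\in\cY\}$. The first lemma is the counterpart, for a family of centers, of the decomposition used in~\cite{L2,GY,WLF}.

\begin{lemma}\label{lem:split}
For every $\cY\subseteq\Sigma_2^k$,
\[
|E_n(\cY)|=\sum_{a\in\Sigma_2}\bigl|E_{n-1}(\cY_a)\cup E_{n-1}(\bar a\circ\cY_{\bar a})\bigr|.
\]
\end{lemma}
\begin{proof}
The sequence $a\circ\x$ contains $a\circ\w$ if and only if $\x$ contains $\w$. It contains $\bar a\circ\w$ if and only if $\x$ contains $\bar a\circ\w$.
\end{proof}

The next two lemmas concern the second set in this union.

\begin{lemma}\label{lem:wait}
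For $b\in\Sigma_2$ and nonempty $\cW\subseteq\Sigma_2^{k-1}$,
\[
|E_{n-1}(b\circ\cW)|=2^{k-1}+\sum_{i=0}^{t-1}|E_{k-1+i}(\cW)|.
\]
\end{lemma}
\begin{proof}
There are $2^{k-1}$ sequences of length $n-1$ that begin with $\bar b^{\,t}$. They miss every member of $b\circ\cW$, since only $k-1$ symbols follow this prefix. Every other sequence of length $n-1$ has a unique form $\bar b^{\,t-1-i}\circ b\circ\x$ with $0\le i\le t-1$ and $|\x|=k-1+i$. It contains $b\circ\w$ if and only if $\x$ contains $\w$.
\end{proof}

The following count is what allows us to treat every radius. The blocks in its proof are the arches of H\'ebrard~\cite{Heb}, read from right to left.

\begin{lemma}\label{lem:univ}
For $b\in\Sigma_2$ and $\cW\subseteq\Sigma_2^{k-1}$, at least $\binom t{k-1}|\cW|$ members of $E_{n-1}(b\circ\cW)$ contain every sequence of length $k-1$.
\end{lemma}
\begin{proof}
Take $\w\in\cW$ and integers $e_0\ge0$ and $e_1,\dots,e_{k-1}\ge1$ with sum $t$. These integers can be chosen in $\binom t{k-1}$ ways. The sequence
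\[
\x=\bar b^{\,e_0}\circ\bigl(w_1\circ\bar w_1^{\,e_1}\bigr)\circ\dots\circ\bigl(w_{k-1}\circ\bar w_{k-1}^{\,e_{k-1}}\bigr)
\]
has length $n-1$. Each of the $k-1$ bracketed blocks contains both symbols, so $\x$ contains every sequence of length $k-1$.

The rightmost embedding of $\w$ in $\x$ uses the first symbol of each block. Only $\bar b^{\,e_0}$ lies to its left, so $\x$ misses $b\circ\w$.

Finally, the last block is the shortest suffix of $\x$ that contains both symbols. Removing it and repeating recovers all the blocks. Hence different choices of $(\w,e_0,\dots,e_{k-1})$ give different sequences.
\end{proof}

\subsection{Iterated neighborhoods in the cube}

The next two lemmas are standard facts about the simplicial order. We include the proofs in the form needed here.

\begin{lemma}\label{lem:nbhd}
Let $M\ge1$ and $j\ge0$. The family $\Gamma^j(\cL_k(M))$ is an initial segment. It consists of the sets with fewer than $j$ elements and the sets that become members of $\cL_k(M)$ when their $j$ largest elements are removed. Consequently,
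\begin{equation}\label{eq:nu}
\nu_k^j(M)=|\Gamma^j(\cL_k(M))|=B(k,j-1)+\sum_{T\in\cL_k(M)}\binom{k-\max T}{j}.
\end{equation}
\end{lemma}
\begin{proof}
Put $S^-=S\setminus\{\max S\}$, so that $\emptyset^-=\emptyset$. Among the sets at distance at most one from $S$, the earliest is $S^-$. Thus, for an initial segment $\cL$, we have $S\in\Gamma(\cL)$ if and only if $S^-\in\cL$. The map $S\mapsto S^-$ is nondecreasing in the simplicial order, so $\Gamma(\cL)$ is an initial segment. Iterating $j$ times gives the description. Each $T\in\cL_k(M)$ can be extended by $j$ larger elements in $\binom{k-\max T}{j}$ ways, which gives Eq.~\eqref{eq:nu}.
\end{proof}

\begin{lemma}\label{lem:sections}
Let $k,j\ge1$ and $0\le M_0,M_1\le2^{k-1}$. Put $P_a=\max\{M_a,\nu_{k-1}(M_{\bar a})\}$ for $a\in\Sigma_2$. Then
\[
\nu_{k-1}^{j-1}(P_0)+\nu_{k-1}^{j-1}(P_1)\ge\nu_k^j(M_0+M_1).
\]
\end{lemma}
\begin{proof}
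Let $\cA=\cL_{k-1}(M_0)\cup\{T\cup\{k\}:T\in\cL_{k-1}(M_1)\}$. The members of $\Gamma^j(\cA)$ that avoid $k$ form the family
\[
\Gamma^{j-1}\bigl(\Gamma(\cL_{k-1}(M_0))\cup\cL_{k-1}(M_1)\bigr)=\Gamma^{j-1}(\cL_{k-1}(P_1)),
\]
where these neighborhoods are taken among the subsets of $[k-1]$. By Lemma~\ref{lem:nbhd}, this family has $\nu_{k-1}^{j-1}(P_1)$ members. In the same way, $\nu_{k-1}^{j-1}(P_0)$ members of $\Gamma^j(\cA)$ contain $k$. Applying Theorem~\ref{thm:harper} $j$ times gives $|\Gamma^j(\cA)|\ge\nu_k^j(M_0+M_1)$.
\end{proof}

For $k,t\ge0$ and $0\le M\le2^k$, define
\begin{equation}\label{eq:G}
G(k,M,t)\triangleq\sum_{s=0}^{k-1}\binom ts\nu_k^{k-1-s}(M).
\end{equation}

\begin{lemma}\label{lem:FG}
For $k,M\ge1$, we have $F(k,M,t)=2^n-G(k,M,t)$.
\end{lemma}
\begin{proof}
Substituting Eq.~\eqref{eq:nu} in Eq.~\eqref{eq:G} and applying Eq.~\eqref{eq:V}, we get
\[
G(k,M,t)=B(n,k-2)+\sum_{T\in\cL_k(M)}\binom{n-\max T}{k-1}.
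\]
It remains to note that $2^n-B(n,k-2)=B(n,t+1)$.
\end{proof}

\section{Lower Bounds on $N^+(k,M,t)$}\label{sec4}

We describe a binary sequence by the positions at which it fails to alternate. For $T\subseteq[k]$, define $\y^T=(y_1,\dots,y_k)$ by setting $y_0=1$ and
\[
y_i=\begin{cases}y_{i-1},&i\in T,\\ \bar y_{i-1},&i\notin T.\end{cases}
\]
The map $T\mapsto\y^T$ is a bijection onto $\Sigma_2^k$, and $\y^\emptyset=(0,1,0,1,\dots)$ is periodic. Our extremal family is
\[
\Lambda_k(M)=\{\y^T:T\in\cL_k(M)\}.
\]
We add its members one at a time and bound the number of common supersequences lost at each step.

\begin{lemma}\label{lem:loss}
Let $\emptyset\ne T\subseteq[k]$. At most $\binom{n-\max T}{k-1}$ sequences in $\Sigma_2^n$ miss $\y^T$ and contain $\y^S$ for every $S$ that precedes $T$.
\end{lemma}
\begin{proof}
Write $\y=\y^T$ and $\mu=\max T$, and let $\x$ be such a sequence. For each $i\in[\mu]$, we define a set $S_i$ and an index $j$ as follows.
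\begin{itemize}
\item If $i<\mu$, let $j$ be the least element of $T$ greater than $i$, and put $S_i=T\triangle\{i,j\}$.
\item If $i=\mu$, let $j=k+1$, and put $S_i=T\setminus\{\mu\}$.
\end{itemize}
Either $|S_i|<|T|$, or $S_i$ arises from $T$ by replacing $j$ with the smaller element $i$. So $S_i$ precedes $T$, and $\x$ contains $\z=\y^{S_i}$.

The sequence $\z$ is obtained from $\y$ by complementing the positions in $[i,j-1]$. Since $\y_{[i,j-1]}$ alternates, we have $\z_{[i,j-2]}=\y_{[i+1,j-1]}$. Therefore
\begin{equation}\label{eq:z}
\z_{[1,i-1]}=\y_{[1,i-1]},\qquad z_i=\bar y_i,\qquad \y_{[i+1,k]}\preceq\z_{[i,k]}.
\end{equation}
When $i=\mu$, we also have $\z_{[\mu+1,k]}=\y_{[\mu,k-1]}$, so deleting $z_\mu$ from $\z$ leaves $\y_{[1,k-1]}$.

Thus $\x$ contains $\y_{[1,k-1]}$ and misses $\y$. The leftmost embedding of $\y_{[1,k-1]}$ gives
\[
\x=\bar y_1^{\,e_1}\circ y_1\circ\dots\circ\bar y_{k-1}^{\,e_{k-1}}\circ y_{k-1}\circ\bar y_k^{\,e_k},\qquad e_1+\dots+e_k=t+1,
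\]
with all $e_i\ge0$.

We claim that $e_i\ge1$ for every $i\in[\mu]$. Suppose that $e_i=0$, and let $\z=\y^{S_i}$. Let $\x'$ be the part of $\x$ after the leftmost embedding of $\y_{[1,i-1]}=\z_{[1,i-1]}$. Then $\z_{[i,k]}\preceq\x'$. If $i=k$, then $\x'$ is empty, which is impossible. If $i<k$, then $\x'=y_i\circ\x''$ for some $\x''$, and Eq.~\eqref{eq:z} gives $\y_{[i+1,k]}\preceq\z_{[i,k]}\preceq\x''$. But then $\x$ contains $\y$, a contradiction.

The vector $(e_1,\dots,e_k)$ determines $\x$. The number of nonnegative vectors with sum $t+1$ and $e_1,\dots,e_\mu\ge1$ is $\binom{n-\mu}{k-1}$.
\end{proof}

\begin{theorem}\label{thm:lower}
For $k\ge1$, $t\ge0$ and $1\le M\le2^k$,
\[
N^+(k,M,t)\ge\Bigl|\bigcap_{\y\in\Lambda_k(M)}I_t(\y)\Bigr|\ge F(k,M,t).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:balls}, $|I_t(\y^\emptyset)|=B(n,t+1)-\binom n{k-1}=F(k,1,t)$. By Lemma~\ref{lem:loss}, adding the center $\y^T$ to its predecessors removes at most $\binom{n-\max T}{k-1}$ sequences from the intersection. Summing over the nonempty $T\in\cL_k(M)$ gives the claim.
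\end{proof}

\begin{example}
Table~\ref{tab} shows the construction for $k=3$ and $t=2$. For $M=5$, the common supersequences are $01010$, $01101$ and $10101$.
\begin{table}[htbp]
\centering
\caption{The families $\Lambda_3(M)$ and the values $F(3,M,2)$}\label{tab}
\begin{tabular}{lcccccccc}
\toprule
$M$&1&2&3&4&5&6&7&8\\
\midrule
last set $T$&$\emptyset$&$\{1\}$&$\{2\}$&$\{3\}$&$\{1,2\}$&$\{1,3\}$&$\{2,3\}$&$\{1,2,3\}$\\
$\y^T$&010&101&001&011&110&100&000&111\\
$F(3,M,2)$&16&10&7&6&3&2&1&0\\
\bottomrule
\end{tabular}
\end{table}
\end{example}

\section{The Upper Bound}\label{sec5}

We now show that replacing an arbitrary family by $\Lambda_k(M)$ never decreases the intersection. The induction is on the length of the centers, and it covers all radii at once.

\begin{lemma}\label{lem:upper}
For all $k,t\ge0$ and $\cY\subseteq\Sigma_2^k$, we have $|E_{k+t}(\cY)|\ge G(k,|\cY|,t)$.
\end{lemma}
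\begin{proof}
For $k=0$, the right-hand side is zero. Let $k\ge1$, and assume the lemma for length $k-1$ and every radius. Write $\nu=\nu_{k-1}$, $M_a=|\cY_a|$, and
\[
\Phi(P)=G(k-1,P,t)=\sum_{s=0}^{k-2}\binom ts\nu^{k-2-s}(P).
\]
Fix $a\in\Sigma_2$, let $b=\bar a$, and put
\[
\cP=E_{n-1}(\cY_a),\qquad \cQ=E_{n-1}(b\circ\cY_b).
\]
We estimate $|\cP\cup\cQ|$ in two ways.

\emph{1) First estimate.} The induction hypothesis gives $|\cP|\ge\Phi(M_a)$. By Lemma~\ref{lem:univ}, at least $\binom t{k-1}M_b$ members of $\cQ$ contain every sequence of length $k-1$. None of these lies in $\cP$, because $\cY_a\subseteq\Sigma_2^{k-1}$. Hence
\begin{equation}\label{eq:first}
|\cP\cup\cQ|\ge\Phi(M_a)+\binom t{k-1}M_b.
\end{equation}

\emph{2) Second estimate.} We claim that
\begin{equation}\label{eq:second}
|\cP\cup\cQ|\ge|\cQ|\ge\Phi(\nu(M_b))+\binom t{k-1}M_b.
\end{equation}
If $M_b=0$, the last expression is zero. Otherwise,
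\begin{align*}
|\cQ|&\overset{(a)}{\ge}2^{k-1}+\sum_{i=0}^{t-1}\sum_{s=0}^{k-2}\binom is\nu^{k-2-s}(M_b)
\overset{(b)}{=}2^{k-1}+\sum_{s=1}^{k-1}\binom ts\nu^{k-1-s}(M_b)\\
&\overset{(c)}{\ge}\sum_{s=0}^{k-1}\binom ts\nu^{k-1-s}(M_b)=\Phi(\nu(M_b))+\binom t{k-1}M_b.
\end{align*}
Here $(a)$ uses Lemma~\ref{lem:wait} and the induction hypothesis with radius $i$. Step $(b)$ uses $\sum_{i=0}^{t-1}\binom is=\binom t{s+1}$, and step $(c)$ uses $\nu^{k-1}(M_b)\le2^{k-1}$.

\emph{3) Combining the estimates.} Put $P_a=\max\{M_a,\nu(M_{\bar a})\}$. One of Eqs.~\eqref{eq:first} and~\eqref{eq:second} reads
\[
|\cP\cup\cQ|\ge\Phi(P_a)+\binom t{k-1}M_{\bar a}.
\]
Summing over $a$ and applying Lemma~\ref{lem:split}, we obtain
\begin{align*}
|E_n(\cY)|&\ge\sum_{s=0}^{k-2}\binom ts\Bigl(\nu^{k-2-s}(P_0)+\nu^{k-2-s}(P_1)\Bigr)+\binom t{k-1}|\cY|\\
&\ge\sum_{s=0}^{k-2}\binom ts\nu_k^{k-1-s}(|\cY|)+\binom t{k-1}|\cY|=G(k,|\cY|,t).
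\end{align*}
The second inequality is Lemma~\ref{lem:sections} with $j=k-1-s$.
\end{proof}

This gives the main theorem.

\begin{theorem}\label{thm:main}
Let $k\ge1$, $t\ge0$ and $n=k+t$, and let $F$ be defined by Eq.~\eqref{eq:F}. For $1\le M\le2^k$,
\[
N^+(k,M,t)=F(k,M,t),
\]
and the maximum is attained by $\Lambda_k(M)$. For $1\le m\le2^n$,
\[
N^-(n,m,t)=\max\{M\in[2^k]:F(k,M,t)\ge m\}.
\]
If this number $M$ is positive, the maximum is attained by any $m$ common supersequences of length $n$ of $\Lambda_k(M)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:upper} and~\ref{lem:FG}, any $M$ insertion balls have at most $2^n-G(k,M,t)=F(k,M,t)$ common members. Theorem~\ref{thm:lower} shows that $\Lambda_k(M)$ attains this bound. The statements about deletion balls follow from Eq.~\eqref{eq:dual}.
\end{proof}

\begin{remark}
The family $\Lambda_k(M)$ does not depend on $t$. Hence the largest intersection of $M$ balls that allow \emph{at most} $t$ insertions is $\sum_{i=0}^tF(k,M,i)$.
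\end{remark}

When $n\ge2t+1$, both functions have closed forms, which resemble Katona's form of Harper's theorem~\cite{Kat}. The proof is a calculation and is given in the Appendix.

\begin{theorem}\label{thm:cascade}
Let $n\ge2t+1$ and $k=n-t$.
\begin{enumerate}
\item Let $1\le M\le B(k,t)$. Choose $r$ with $B(k,r-1)<M\le B(k,r)$, and let $\sum_j\binom{c_j}{j}$ be the $r$-cascade of $B(k,r)-M$. Then
\[
N^+(k,M,t)=B(n,t-r)+\sum_j\binom{c_j+t}{j+k-1}.
\]
\item Let $1\le m\le B(n,t)$. Choose $r$ with $B(n,t-r)\le m<B(n,t-r+1)$, and let $\sum_i\binom{a_i}{i}$ be the $(k+r-1)$-cascade of $m-B(n,t-r)$. Then
\[
N^-(n,m,t)=B(k,r)-\sum_{i\ge k-1}\binom{a_i-t}{i-k+1}.
\]
\end{enumerate}
For larger $M$ or $m$, the corresponding maximum is zero.
\end{theorem}

For $M=2$ and $m=2$, we recover Levenshtein's values $2B(n-1,t-1)$ and $2B(k-1,t-1)$~\cite{L2}. The values of $N^-(n,m,t)$ with $3\le m\le k+1$ were already determined by Zhu~\cite{Zhu}.

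We close this section with the case in which the number of deletions grows linearly. Let $h$ denote the binary entropy function.

\begin{corollary}
Let $n\to\infty$ with $t/n\to\tau\in(0,1/2)$. Suppose that $\frac1n\log_2M\to(1-\tau)h\bigl(\frac{\rho}{1-\tau}\bigr)$, where $0\le\rho<\min\{\tau,(1-\tau)/2\}$. Then the worst-case list size after $M$ distinct reads of the $t$-deletion channel is $2^{(h(\tau-\rho)+o(1))n}$.
\end{corollary}
\begin{proof}
Choose $r$ with $B(k,r-1)<M\le B(k,r)$. The entropy estimate for binomial sums gives $r/n\to\rho$. For large $n$, Theorem~\ref{thm:cascade} and monotonicity in $M$ give $B(n,t-r)\le N^+(k,M,t)\le B(n,t-r+1)$. A second use of the entropy estimate finishes the proof.
\end{proof}

\section{Larger Alphabets}\label{sec6}

Now let $q\ge2$ and $k,t\ge1$. For $0\le r\le t$, put
\[
d_r=D_q(k+r,r),\qquad g_r=I_q(k+r,t-r).
\]
Put also $d_{-1}=g_{t+1}=0$ and $K=2^{t(t+1)}$. A sequence of length $k+r$ has at most $d_r$ subsequences of length $k$ and exactly $g_r$ supersequences of length $n$. In particular, $d_r$ is nondecreasing and $g_r$ is nonincreasing in $r$.

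We use two bounds of Sun and Ge~\cite{SG}, whose short proof is recalled in the Appendix. The words minimal and maximal refer to the order $\preceq$.

\begin{lemma}[Sun and Ge \cite{SG}]\label{lem:SG}
Let $a,b\ge0$. Two sequences of lengths $\ell-a$ and $\ell-b$ have at most $\binom{a+b}{a}$ minimal common supersequences of length $\ell$. Two sequences of lengths $\ell+a$ and $\ell+b$ have at most $\binom{a+b}{a}$ maximal common subsequences of length $\ell$.
\end{lemma}

A bounded search tree extends these bounds from two centers to any number of centers.

\begin{lemma}\label{lem:tree}
Let $\cX\subseteq\Sigma_q^n$ and $\cY\subseteq\Sigma_q^k$ be nonempty, with $\y\preceq\x$ for all $\x\in\cX$ and $\y\in\cY$. Let $0\le r\le t$.
\begin{enumerate}
\item If $|\cY|>d_{r-1}$, then $|\cX|\le Kg_r$.
\item If $|\cX|>g_{r+1}$, then $|\cY|\le Kd_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{1)} We build a tree whose nodes are labeled by sequences, with a member of $\cY$ at the root. Call a node \emph{final} if it contains every member of $\cY$. At any other node $\z$, choose $\y\in\cY$ that $\z$ misses. The children of $\z$ are the minimal common supersequences of $\z$ and $\y$ of length at most $n$.

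The children are longer than $\z$. By Lemma~\ref{lem:SG}, at most $\binom{2j}{j}$ of them have length $k+j$. Grouping the nodes by the set of lengths on their path from the root, we see that the number of nodes is at most
\[
\prod_{j=1}^t\Bigl(1+\binom{2j}{j}\Bigr)\le\prod_{j=1}^t4^j=K.
\]

Every $\x\in\cX$ contains the root. If $\x$ contains a node that is not final, then it contains one of its children. Hence $\x$ contains a final node. If $|\cY|>d_{r-1}$, every final node has length at least $k+r$, so it lies in at most $g_r$ members of $\cX$.

\emph{2)} Start instead from a member of $\cX$, and call a node final if every member of $\cX$ contains it. At any other node $\z$, choose $\x\in\cX$ that misses $\z$. The children are the maximal common subsequences of $\z$ and $\x$ of length at least $k$. They are shorter than $\z$, and at most $\binom{2j}{j}$ of them have length $n-j$.

As before, there are at most $K$ nodes, and every $\y\in\cY$ lies in a final node. If $|\cX|>g_{r+1}$, every final node has length at most $k+r$, so it contains at most $d_r$ members of $\cY$.
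\end{proof}

\begin{theorem}\label{thm:q}
Let $q\ge2$, $k,t\ge1$ and $0\le r\le t$.
\begin{enumerate}
\item If $d_{r-1}<M\le d_r$, then $g_r\le N_q^+(k,M,t)\le Kg_r$. If also $M>Kd_{r-1}$, then $N_q^+(k,M,t)=g_r$.
\item If $g_{r+1}<m\le g_r$, then $d_r\le N_q^-(n,m,t)\le Kd_r$. If also $m>Kg_{r+1}$, then $N_q^-(n,m,t)=d_r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\z$ be the periodic sequence of length $k+r$. Each of the $g_r$ members of $I_{t-r}(\z)$ contains each of the $d_r$ members of $D_r(\z)$. This gives both lower bounds. The upper bounds with the factor $K$ follow from Lemma~\ref{lem:tree}.

Suppose that $M>Kd_{r-1}$ and $r\ge1$. Part 2 of Lemma~\ref{lem:tree}, applied with $r-1$, shows that any $M$ insertion balls have at most $g_r$ common members. Similarly, if $m>Kg_{r+1}$ and $r<t$, then part 1, applied with $r+1$, shows that any $m$ deletion balls have at most $d_r$ common members. In the remaining cases $M=1$ or $m=1$, and Theorem~\ref{thm:balls} applies.
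\end{proof}

For fixed $q$ and $t$, we have $d_r=\Theta(k^r)$ and $g_r=\Theta(k^{t-r})$. Both maxima vanish beyond the ranges in Theorem~\ref{thm:q}. The theorem therefore gives the exact list size for deletions unless $M$ lies in one of the $t$ intervals $(d_r,Kd_r]$ with $0\le r<t$. For insertions, the exceptional intervals for $m$ are $(g_r,Kg_r]$ with $1\le r\le t$.

\section{Conclusion}\label{sec7}

We have determined the largest intersection of any number of binary insertion balls or deletion balls, for all lengths and radii. This gives the exact worst-case list size of both channels for every number of distinct reads. The optimal centers of insertion balls are the sequences whose sets of repeated positions form an initial segment of the simplicial order. Their common supersequences are optimal centers of deletion balls.

For $q\ge3$, our answer is exact only outside the intervals described after Theorem~\ref{thm:q}, and the exact values inside them remain open in general. It would also be interesting to characterize all extremal binary families, and to solve the list problem when the input belongs to a deletion-correcting code.

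\appendices
\section{Proofs of Theorem~\ref{thm:cascade} and Lemma~\ref{lem:SG}}

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
The hypothesis means that $t\le k-1$. In both parts $0\le r\le t$, and the last assertion follows from Theorem~\ref{thm:balls}. Write $f(M)=F(k,M,t)$, and let $T_M$ be the $M$-th set in the simplicial order.

\emph{1)} Write $T_M=\{p_1<\dots<p_r\}$, and put $c_j=k-p_{r+1-j}$ for $j\in[r]$. Then $k>c_r>\dots>c_1\ge0$.

Let $0\le u\le k-1$. By Lemma~\ref{lem:nbhd}, a set lies outside $\Gamma^u(\cL_k(M))$ in exactly two cases. Either it has more than $r+u$ elements, or it has $r+u$ elements and its $r$ smallest elements form a set that comes after $T_M$. In the second case, for a unique $j\in[r]$, the set consists of $p_1,\dots,p_{r-j}$ and $j+u$ elements greater than $p_{r+1-j}$. Hence
\begin{equation}\label{eq:out}
2^k-\nu_k^u(M)=B(k,k-1-r-u)+\sum_{j=1}^r\binom{c_j}{j+u}.
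\end{equation}
For $u=0$, this says that $B(k,r)-M=\sum_{j=1}^r\binom{c_j}{j}$. The nonzero terms form the $r$-cascade of this number, and the other terms have $c_j=j-1$.

Since $t\le k-1$, we have $2^n=\sum_{s=0}^{k-1}\binom ts2^k$. Lemma~\ref{lem:FG} and Eqs.~\eqref{eq:out} and~\eqref{eq:V} now give
\[
f(M)=\sum_{s=0}^t\binom ts\Bigl(B(k,s-r)+\sum_{j=1}^r\binom{c_j}{j+k-1-s}\Bigr)=B(n,t-r)+\sum_{j=1}^r\binom{c_j+t}{j+k-1},
\]
where we used $\binom ts=\binom t{t-s}$ for the first term. The terms with $c_j=j-1$ vanish here too. Together with Theorem~\ref{thm:main}, this proves part 1.

\emph{2)} We must find the largest $M$ with $f(M)\ge m$. By Eq.~\eqref{eq:F},
\begin{equation}\label{eq:step}
f(M-1)-f(M)=\binom{n-\max T_M}{k-1}\qquad(M\ge2),
\end{equation}
and this difference is positive exactly when $\max T_M\le t+1$.

Write $m-B(n,t-r)=W_1+W_2$, where $W_1$ collects the terms of the cascade with $i\ge k$, and $W_2$ collects the others. Since $W_1+W_2<\binom n{k+r-1}$, all $a_i$ are less than $n$. For the terms of $W_1$, put $c_j=a_{j+k-1}-t$. Then
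\[
k>c_j\ge j+k-1-t\ge j.
\]
Thus $R=\sum_j\binom{c_j}{j}$ is an $r$-cascade, and $R<\binom kr$. Put $M_1=B(k,r)-R$. By part 1, $f(M_1)=m-W_2$.

\textbf{Case A:} $W_2=0$. We show that $\max T_{M_1+1}\le t+1$. If $R=0$, then $T_{M_1+1}=[r+1]$, and this is clear. Otherwise, let $j_0$ be the last index of the cascade of $R$. By the proof of part 1, the $j_0$ largest elements of $T_{M_1}$ are $p=k-c_{j_0}$ and the members of $[k-j_0+2,k]$. Since $p\le k-j_0$, the next set replaces them by $p+1,\dots,p+j_0$. Its maximum is $k-c_{j_0}+j_0\le t+1$.

By Eq.~\eqref{eq:step}, $f(M_1+1)<f(M_1)=m$. So $N^-(n,m,t)=M_1$, which is the stated value.

\textbf{Case B:} $W_2>0$. Then $r\ge1$, the cascade has terms with indices $k$ and $k-1$, and $W_2<\binom{a_k}{k-1}$. By the proof of part 1, $\max T_{M_1}=k-c_1=n-a_k$. Hence Eq.~\eqref{eq:step} gives
\[
f(M_1)<m<f(M_1)+\binom{a_k}{k-1}=f(M_1-1).
\]
So $N^-(n,m,t)=M_1-1$. This is again the stated value: since $a_{k-1}\ge k-1\ge t$, the term with $i=k-1$ equals $\binom{a_{k-1}-t}{0}=1$.
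\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:SG}]
We follow~\cite{SG}. Call the sequences $\bu$ and $\bv$, and use induction on $|\bu|+|\bv|$. If one of them is empty, or if $ab=0$, there is at most one sequence to count. Otherwise, write $\bu=\alpha\circ\bu'$ and $\bv=\beta\circ\bv'$.

If $\alpha=\beta$, every minimal common supersequence and every maximal common subsequence begins with $\alpha$. Removing this symbol gives a sequence of the same kind for $(\bu',\bv')$, with the same $a$ and $b$.

Suppose that $\alpha\ne\beta$. A minimal common supersequence begins with $\alpha$ or $\beta$, and removing this symbol gives one for $(\bu',\bv)$ or $(\bu,\bv')$. A maximal common subsequence is itself one for $(\bu',\bv)$ or $(\bu,\bv')$. In both problems, the two new pairs have parameters $(a-1,b)$ and $(a,b-1)$ in some order. Pascal's rule completes the induction.
\end{proof}

\end{document}
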